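# The bitangential Nevanlinna–Pick problem with singular Pick matrix: all possible numbers of poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the Pick matrix of a bitangential Nevanlinna–Pick problem is invertible, the least number of poles of a generalized Schur interpolant is the number of its negative eigenvalues. This fails for singular Pick matrices. We solve the problem for arbitrary bitangential data, with no nondegeneracy hypothesis. We give an explicit rank formula for the least number of poles, find every number of poles that occurs, decide when the minimal solution is unique, and parametrize all minimal solutions. We also find the least McMillan degree of an interpolant that is unitary on the imaginary axis.

## 1. Introduction

### 1.1 The problem

Let $\Pi_+$ and $\Pi_-$ be the open right and left half planes. Put $\lambda^\circ=-\bar\lambda$ and $S^\#(\lambda)=S(\lambda^\circ)^*$. We write $\operatorname{Res}_\Lambda$ for the sum of residues over a finite set $\Lambda$.

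Fix $p,m\ge1$ and put $q=\min(p,m)$. The generalized Schur class $\mathcal S_\kappa$ consists of the $p\times m$ meromorphic functions on $\Pi_+$ that have poles of total (Smith–McMillan) multiplicity $\kappa$, are bounded away from these poles, and satisfy $\|S\|\le1$ a.e. on $i\mathbb R$.

As in [BB], a *data set* consists of square matrices $Z,W$ of sizes $n_1,n_2$, with $n=n_1+n_2\ge1$, and matrices $X,Y,U,V,\Gamma$ such that:

- $\Lambda:=\sigma(Z)\cup\sigma(W)\subset\Pi_+$;
- $(Z,X)$ is controllable and $(U,W)$ is observable;
- $\Gamma W-Z\Gamma=XV-YU$.

A *solution* is a function $S\in\bigcup_\kappa\mathcal S_\kappa$ that is analytic on $\Lambda$ and satisfies

$$\operatorname{Res}_\Lambda\,(\lambda-Z)^{-1}XS(\lambda)=Y,\tag{I1}$$

$$\operatorname{Res}_\Lambda\, S(\lambda)U(\lambda-W)^{-1}=V,\tag{I2}$$

$$\operatorname{Res}_\Lambda\,(\lambda-Z)^{-1}XS(\lambda)U(\lambda-W)^{-1}=\Gamma.\tag{I3}$$

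Put

$$A=\begin{bmatrix}-Z^*&0\\0&W\end{bmatrix},\qquad C=\begin{bmatrix}C_-\\C_+\end{bmatrix}=\begin{bmatrix}-X^*&V\\-Y^*&U\end{bmatrix},\qquad J=\begin{bmatrix}I_p&0\\0&-I_m\end{bmatrix}.$$

The *Pick matrix* $P$, called $\boldsymbol\Gamma_{\mathfrak D}$ in [BB], is the unique Hermitian matrix with upper right block $\Gamma$ such that

$$PA+A^*P=-C^*JC.\tag{1}$$

Let $\nu_+,\nu_-,\nu_0$ be its numbers of positive, negative and zero eigenvalues. Let $\kappa_{\min}$ be the least number of poles of a solution.

### 1.2 Previously known results

- **Positive semidefinite $P$.** A solution in $\mathcal S_0$ exists if and only if $P\succeq0$ [BB, Theorem 1.2].
- **Invertible $P$.** Here $\kappa_{\min}=\nu_-$, and the minimal solutions have a linear fractional parametrization. This is [BB, Theorem 5.1], which goes back to [BH] and [BGR]. For $\kappa>\nu_-$ and related problems, see [AD] and [DD].
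- **Singular $P$, scalar functions.** This case was settled by Woracek [W] and Bolotnikov [B]. There is at most one solution with $\nu_-$ poles, none with $\nu_-<\kappa<\nu_-+\nu_0$, and infinitely many for each $\kappa\ge\nu_-+\nu_0$. There is also a unimodular rational solution with at most $\nu_-+\nu_0$ poles and $\nu_++\nu_0$ zeros; see Agler, Ball and McCarthy [ABM].
- **Singular $P$, matrix functions.** Derkach and Dym [DD] describe the solutions with exactly $\nu_-$ poles, assuming that $P$ has a Hermitian pseudo-inverse with invariant range. This set of solutions can be empty.

To my knowledge, neither $\kappa_{\min}$ nor the set of attainable $\kappa$ was known for general matrix data with singular indefinite $P$. The scalar dichotomy $\kappa_{\min}\in\{\nu_-,\nu_-+\nu_0\}$ is false for matrices: every intermediate value occurs (Section 6).

### 1.3 New results

Let $\Sigma=\Lambda\cup\Lambda^\circ$. For $\mu\in\Pi_\pm$ put $C_\mu=C_\pm$. Define subspaces of $\mathbb C^n$ by

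$$B_\mu=(\mu-A)\ker C_\mu,\qquad K_d=\ker P\cap\bigcap_{i=0}^{d-2}\ker CA^i\quad(d\ge1).$$

Thus $K_1=\ker P$. We will see that $K_d=0$ for $d>n$. Define the integers

$$\rho_d=\min_{\mu\in\Sigma}\dim\frac{K_d+B_\mu}{B_\mu},\qquad e=\nu_0-\sum_{d\ge1}\rho_d,\qquad \ell=\#\{d:\rho_d=q\}.$$

They are obtained from the data by finitely many rank computations.

**Theorem A.** *For every data set the following hold.*

1. *We have $0\le e\le\nu_0$ and*
$$\boxed{\;\kappa_{\min}=\nu_-+e=\nu_-+\nu_0-\sum_{d\ge1}\rho_d\;}$$
2. *The class $\mathcal S_\kappa$ contains a solution if and only if $\kappa=\kappa_{\min}$ or $\kappa\ge\kappa_{\min}+\ell$.*
3. *For each $\kappa\ge\kappa_{\min}+\ell$ there are infinitely many rational solutions in $\mathcal S_\kappa$. The minimal solution is unique if and only if $\ell\ge1$, and in that case $e=0$.*
4. *The class $\mathcal S_{\nu_-}$ contains a solution if and only if $\rho_1=\dim C(\ker P)$.*

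**Theorem B**, stated in Section 4, gives linear fractional formulas for all solutions, and in particular describes the minimal ones exactly. For invertible $P$ and $\kappa=\nu_-$ it reduces to the parametrization in [BB, Theorem 5.1].

**Theorem C.** *Let $p=m$. Every rational solution that is unitary on $i\mathbb R$ has at least $\nu_-+e$ poles and at least $\nu_++e$ zeros in $\Pi_+$. Some such solution attains both bounds. Hence the least McMillan degree of such a solution is $\operatorname{rank}P+2e$.*

Our method builds on several earlier ideas. Enlarging a degenerate inner product space and then extending an isometry or symmetric relation is the method of [W] and [ABM]. Describing extensions by a Schur parameter follows [KKY]. The chains in Section 2 are of the Kronecker type familiar from minimal rational interpolation [ABKW]. The new step is to identify which subspaces of $\ker P$ can be discarded before enlarging the space, and to compute their largest dimension.

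### 1.4 Standard facts used

**(F1) Kernels.** Let $S$ be meromorphic on $\Pi_+$, with domain of analyticity $\Omega$. Put

$$E(\lambda)=\begin{bmatrix}S(\lambda)\\I_m\end{bmatrix}\ (\lambda\in\Omega),\qquad E(\lambda)=\begin{bmatrix}I_p\\S^\#(\lambda)\end{bmatrix}\ (\lambda\in\Omega^\circ),$$

$$D(\lambda,\mu)=-\frac{E(\mu)^*JE(\lambda)}{\lambda+\bar\mu}.$$

The singularity at $\mu=\lambda^\circ$ is removable. Up to relabelling of variables and the sign of the off-diagonal blocks, $D$ is the $2\times2$ block de Branges–Rovnyak kernel. The following are equivalent:

- $S\in\mathcal S_\kappa$;
- $D$ has $\kappa$ negative squares on $\Omega$;
- $D$ has $\kappa$ negative squares on $\Omega\cup\Omega^\circ$.

In that case there are a Pontryagin space $\mathcal P$ of negative index $\kappa$ and an analytic operator function $\gamma$ on $\Omega\cup\Omega^\circ$ such that $[\gamma(\lambda)u,\gamma(\mu)v]=v^*D(\lambda,\mu)u$ and the vectors $\gamma(\lambda)u$ span a dense subspace of $\mathcal P$. See [ADRS, Chapters 1, 2, 4] and [BB, Section 5].

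**(F2) The tangential Pick theorem.** Let $(\lambda_t,u_t,v_t)$ be any family of points of $\Pi_+$ and column vectors. Suppose all finite matrices $\big[(u_s^*u_t-v_s^*v_t)/(\bar\lambda_s+\lambda_t)\big]$ are positive semidefinite. Then some Schur function $G$ satisfies $G(\lambda_t)u_t=v_t$ for all $t$. For finite families this is classical (see [BB, Theorem 1.1]). The general case follows from compactness of the Schur class.

**(F3) Linear algebra.** In a nondegenerate Hermitian space, a finite-dimensional subspace with inertia $(\nu_+,\nu_-,k)$ lies in a nondegenerate subspace of signature $(\nu_++k,\nu_-+k)$. An injective isometry between subspaces of two finite-dimensional nondegenerate spaces of the same signature extends to the whole spaces (Witt's theorem).

## 2. Compatible subspaces of $\ker P$

An eigenvector of $A$ with eigenvalue in $\Pi_+$ comes from $W$, and one with eigenvalue in $\Pi_-$ comes from $-Z^*$. Observability of $(U,W)$ and controllability of $(Z,X)$ therefore give

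$$\mu-A\ \text{ is injective on }\ker C_\mu\qquad(\mu\notin i\mathbb R).\tag{2}$$

In particular $(C,A)$ is observable, so $K_d=0$ for $d>n$.

For a subspace $N\subset\ker P$ define

$$N_1=N,\qquad N_{d+1}=\{x\in N_d: Cx=0,\ Ax\in N_d\},\qquad \rho(N)=\dim N-\dim N_2 .$$

By (1), $Px=0$ and $Cx=0$ imply $PAx=0$. Hence $N_d=K_d$ when $N=\ker P$, and $N_d\subset K_d$ in general.

Call $N$ *compatible at $\mu$* if

$$C_\mu x=0\ \text{ and }\ (\mu-A)x\in N\quad\Longrightarrow\quad x\in N_2.\tag{3}$$

By (2), this is equivalent to $N\cap B_\mu=(\mu-A)N_2$. Call $N$ *compatible* if it is compatible at every $\mu\in\Sigma$.

**Lemma 1.**

(a) *If $N$ is compatible, then $\dim N\le\sum_d\min(\rho_d,\rho(N))$.*

(b) *Let $x_j\in K_{l_j}$, $1\le j\le s$, be linearly independent modulo $B_\mu$ for each $\mu\in\Sigma$. Then*
$$N=\operatorname{span}\{A^ix_j:1\le j\le s,\ 0\le i<l_j\}$$
*is compatible, $\dim N=\sum_jl_j$, and $\rho(N)=s$. Every compatible subspace has this form.*

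(c) *For $0\le s\le\rho_1$ there is a compatible $N$ with $\rho(N)=s$ and $\dim N=\sum_d\min(\rho_d,s)$. The largest dimension of a compatible subspace is therefore $\sum_d\rho_d=\nu_0-e$.*

(d) *We have $\rho_1\le\dim K_1-\dim K_2=\dim CK_1\le q$. Moreover $e=0$ if and only if $\rho_1=\dim CK_1$.*

*Proof.* (a) Fix $\mu\in\Sigma$. Clearly $(\mu-A)N_{d+1}\subset N_d\cap B_\mu$. Conversely, suppose $C_\mu x=0$ and $(\mu-A)x\in N_d$. By (3), $x\in N_2$, so $Cx=0$. If $x\in N_j$ with $j\le d$, then $Ax=\mu x-(\mu-A)x\in N_j$, so $x\in N_{j+1}$. By induction $x\in N_{d+1}$.

Thus $N_d\cap B_\mu=(\mu-A)N_{d+1}$, and (2) gives

$$\dim N_d-\dim N_{d+1}=\dim\frac{N_d+B_\mu}{B_\mu}\qquad(\mu\in\Sigma).\tag{4}$$

This number is nonincreasing in $d$, so it is at most $\rho(N)$. It is independent of $\mu$ and $N_d\subset K_d$, so it is also at most $\rho_d$. Summing over $d$ proves (a).

(b) Since $A^ix_j\in K_{l_j-i}$, we have $N\subset\ker P$. The elements of $N$ are the sums $\sum f_j(A)x_j$ with polynomials $f_j$ of degree less than $l_j$. Fix $\mu\in\Sigma$ and write $f_j(t)=f_j(\mu)+(\mu-t)g_j(t)$. Then

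$$\sum f_j(A)x_j=\sum f_j(\mu)x_j+(\mu-A)y,\qquad y=\sum g_j(A)x_j\in N_2.\tag{5}$$

Suppose this vector equals $(\mu-A)x$ with $C_\mu x=0$. Independence modulo $B_\mu$ gives $f_j(\mu)=0$ for all $j$, and then (2) gives $x=y$. So $N$ is compatible.

Taking $x=0$ shows that a relation $\sum f_j(A)x_j=0$ forces $f_j=(\mu-t)g_j$ and $\sum g_j(A)x_j=0$. By descent on the degree, all $f_j$ vanish. Hence $\dim N=\sum l_j$. Equations (4) and (5) give $\rho(N)=s$.

For the last claim of (b), and for (c), we use the following selection. Let $L_d\subset K_d$ be a decreasing sequence of subspaces. Let $s_1\ge s_2\ge\dots\ge0$ be integers with $s_d\le\dim (L_d+B_\mu)/B_\mu$ for all $\mu\in\Sigma$. For $1\le j\le s_1$ put $l_j=\#\{d:s_d\ge j\}$. Choose successively $x_j\in L_{l_j}$ outside the subspaces

$$L_{l_j}\cap\big(B_\mu+\operatorname{span}(x_1,\dots,x_{j-1})\big),\qquad\mu\in\Sigma.$$

There are finitely many of these, and each is proper in $L_{l_j}$ because $s_{l_j}\ge j$. So the choice is possible. The vectors $x_j$ generate a compatible subspace of dimension $\sum l_j=\sum s_d$.

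If $N$ is compatible, take $L_d=N_d$ and $s_d=\dim N_d-\dim N_{d+1}$, as (4) permits. The generated subspace lies in $N$ and has the same dimension, so it equals $N$.

(c) Take $L_d=K_d$ and $s_d=\min(\rho_d,s)$. Maximality for $s=\rho_1$ follows from (a).

(d) We have $(\mu-A)K_2\subset K_1\cap B_\mu$ and $K_2=K_1\cap\ker C$. Hence $\rho_1\le\dim K_1-\dim K_2=\dim CK_1$. Equality holds exactly when $K_1$ is compatible, which by (c) means $e=0$. By (1), $CK_1$ is $J$-neutral, so its dimension is at most $q$. ∎

## 3. The subspace attached to a solution

Let $\mathcal X$ be a Pontryagin space, with form $[\cdot,\cdot]$ linear in the first argument. Give $\hat{\mathcal X}=\mathcal X\times\mathcal X\times\mathbb C^{p+m}$ the Hermitian form

$$\langle(a,b,c),(a',b',c')\rangle=[a,b']+[b,a']+c'^*Jc.$$

Writing $c=(y,u)\in\mathbb C^p\times\mathbb C^m$, define

$$\pi_\lambda(a,b,c)=(b-\lambda a,\,u),\qquad \omega(a,b,c)=y.$$

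For a linear map $\Phi=[\Phi_1\ \Phi_2]:\mathbb C^{n_1}\oplus\mathbb C^{n_2}\to\mathcal X$, define $\Phi^{[*]}$ by $x^*\Phi^{[*]}a=[a,\Phi x]$. Put

$$\hat\Phi x=(\Phi x,\Phi Ax,Cx),\qquad\mathcal R=\operatorname{ran}\hat\Phi.$$

Then

$$(a,b,c)\perp\mathcal R\iff A^*\Phi^{[*]}a+\Phi^{[*]}b+C^*Jc=0.\tag{6}$$

In particular, $\mathcal R$ is neutral exactly when $\Phi^{[*]}\Phi$ satisfies (1) in place of $P$.

Given functions $S$ and $\gamma$, we write $\hat\gamma(\lambda)=(\gamma(\lambda),\lambda\gamma(\lambda),E(\lambda))$, with $E$ as in (F1).

**Lemma 2.** *Let $S$ and $\gamma(\lambda):\mathbb C^m\to\mathcal X$ be analytic near $\Lambda$. Suppose that $\operatorname{ran}\hat\gamma(\lambda)\perp\mathcal R$ there, and that $\Phi_2=\operatorname{Res}_\Lambda\gamma(\lambda)U(\lambda-W)^{-1}$. Then (I1) holds, and the left side of (I3) equals $\Phi_1^{[*]}\Phi_2$.*

*Proof.* The first block row of (6) gives

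$$(\lambda-Z)^{-1}\big(XS(\lambda)-Y\big)=\Phi_1^{[*]}\gamma(\lambda).$$

The right side is analytic on $\Lambda$, so taking residues gives (I1). Now multiply on the right by $U(\lambda-W)^{-1}$ and take residues again. The rational function $(\lambda-Z)^{-1}YU(\lambda-W)^{-1}$ has all its poles in $\Lambda$ and is $O(|\lambda|^{-2})$ at infinity, so it contributes zero. This gives the second claim. ∎

Now let $S\in\mathcal S_\kappa$ be a solution, and take $\Omega,\mathcal P,\gamma$ from (F1). Let $\mathcal P_0\subset\mathcal P$ be the linear span of all derivatives $\gamma^{(j)}(\mu)v$, with $j\ge0$ and $\mu\in\Omega\cup\Omega^\circ$. It is nondegenerate and has negative index $\kappa$.

Let $\mathcal L\subset\hat{\mathcal P}$ be the linear span of all $\hat\gamma^{(j)}(\mu)v$. The definition of $D$ gives $\langle\hat\gamma(\lambda)u,\hat\gamma(\mu)v\rangle=0$. Differentiating shows that $\mathcal L$ is neutral. Define

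$$\Phi=\operatorname{Res}_\Sigma\,\gamma(\lambda)C_\lambda(\lambda-A)^{-1}:\mathbb C^n\to\mathcal P_0,\qquad N=\ker\Phi.$$

**Proposition 3.**

(a) *$\mathcal R\subset\mathcal L$ and $\Phi^{[*]}\Phi=P$. In particular $N\subset\ker P$.*

(b) *Let $\mu\in\Omega\cup\Omega^\circ$. If $(\mu-A)x\in N$, then $Cx=E(\mu)C_\mu x$. Moreover $N$ is compatible at $\mu$.*

(c) *Put $k=\nu_0-\dim N$. Then $k\ge e$, $\kappa\ge\nu_-+k$, and the positive index of $\mathcal P$ is at least $\nu_++k$.*

(d) *For $\lambda\in\Omega$ we have $\pi_\lambda\mathcal L=\mathcal P_0\times\mathbb C^m$.*

*Proof.* (a) Condition (I2) and the adjoint of (I1) say that

$$\operatorname{Res}_\Lambda E(\lambda)U(\lambda-W)^{-1}=\begin{bmatrix}V\\U\end{bmatrix},\qquad \operatorname{Res}_{\Lambda^\circ}E(\lambda)X^*(\lambda+Z^*)^{-1}=\begin{bmatrix}X^*\\Y^*\end{bmatrix}.$$

Together with $\lambda(\lambda-A)^{-1}=I+(\lambda-A)^{-1}A$, these give

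$$\hat\Phi=\operatorname{Res}_\Sigma\,\hat\gamma(\lambda)C_\lambda(\lambda-A)^{-1}.$$

Hence $\mathcal R\subset\mathcal L$. So $\mathcal R$ is neutral, and $\Phi^{[*]}\Phi$ satisfies (1). By Lemma 2 and (I3), its upper right block is $\Gamma$. Thus it equals $P$.

(b) If $(\mu-A)x\in N$, then $\hat\Phi x=(\Phi x,\mu\Phi x,Cx)$. This vector lies in $\mathcal L$, so

$$(\mu+\bar\lambda)[\Phi x,\gamma(\lambda)v]+v^*E(\lambda)^*JCx=0$$

for all $\lambda$ and $v$. Taking $\lambda=\mu^\circ$ gives $E(\mu^\circ)^*JCx=0$, which is equivalent to $Cx=E(\mu)C_\mu x$.

If also $C_\mu x=0$, then $Cx=0$. So $\Phi x$ is orthogonal to $\gamma(\lambda)v$ for all $\lambda\ne\mu^\circ$, and by continuity for all $\lambda$. Thus $\Phi x=0$ and $\Phi Ax=\mu\Phi x=0$. Therefore $x\in N_2$.

(c) By (b) and Lemma 1(c), $k\ge e$. By (a), $\operatorname{ran}\Phi$ has inertia $(\nu_+,\nu_-,k)$. Now apply (F3).

(d) We have $\pi_\lambda\hat\gamma(\lambda)u=(0,u)$, so it suffices to consider first components. The first component of $\pi_\lambda\hat\gamma^{(j)}(\mu)v$ is

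$$(\mu-\lambda)\gamma^{(j)}(\mu)v+j\gamma^{(j-1)}(\mu)v.$$

For $\mu=\lambda$ these vectors give every $\gamma^{(j)}(\lambda)v$ directly. For $\mu\ne\lambda$ they give every $\gamma^{(j)}(\mu)v$ by induction on $j$. ∎

## 4. Parametrization of the solutions

Fix an integer $\kappa$ and a compatible subspace $N$ with

$$\kappa\ge\nu_-+k,\qquad k:=\nu_0-\dim N.\tag{7}$$

All compatible subspaces are listed in Lemma 1(b).

Choose a nondegenerate space $\mathcal X$ of signature $(\nu_++k,\kappa)$ and a map $\Phi:\mathbb C^n\to\mathcal X$ with

$$\Phi^{[*]}\Phi=P,\qquad\ker\Phi=N.$$

For instance, write $P=P_+^*P_+-P_-^*P_-$, where $P_\pm$ has $\nu_\pm$ rows. Pick $P_0$ with $k$ rows such that $\ker P\cap\ker P_0=N$. Then $\Phi=\operatorname{col}(P_+,P_0,P_-,P_0,0)$ works, with the form $\operatorname{diag}(I_{\nu_++k},-I_\kappa)$.

Let $h=\dim\mathcal X$. The space $\hat{\mathcal X}$ has signature $(h+p,h+m)$. By (1), $\mathcal R$ is neutral. Since $\ker\hat\Phi=N_2$, it has dimension $n-\dim N_2$. So $\mathcal R^\perp/\mathcal R$ has signature $(p',m')$, where

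$$p'=p-\rho(N)+\kappa-\nu_-,\qquad m'=m-\rho(N)+\kappa-\nu_-.$$

Let $R$ be a matrix whose columns form a basis of $\mathcal R$. Choose $T=[T_1\ T_2]:\mathbb C^{p'}\oplus\mathbb C^{m'}\to\mathcal R^\perp$ with Gram matrix $\operatorname{diag}(I_{p'},-I_{m'})$. Then $\mathcal R^\perp=\mathcal R\dotplus\operatorname{ran}T$.

For a $p'\times m'$ Schur function $G$ (an empty matrix if $p'm'=0$), put

$$M_G(\lambda)=\begin{bmatrix}R&T_1G(\lambda)+T_2\end{bmatrix},\qquad\Delta_G(\lambda)=\pi_\lambda M_G(\lambda).$$

The matrix $\Delta_G$ is square, of size $h+m$. Call $G$ *allowed* if $\det\Delta_G(\lambda)\ne0$ for all $\lambda\in\Lambda$. For allowed $G$ define

$$S_{N,G}(\lambda)=\omega\,M_G(\lambda)\,\Delta_G(\lambda)^{-1}\begin{bmatrix}0\\I_m\end{bmatrix}.\tag{8}$$

**Theorem B.** *Fix $\kappa$. For each compatible $N$ satisfying (7), fix $\mathcal X,\Phi,R,T$ as above.*

1. *If $G$ is allowed, then $S_{N,G}$ is a solution with at most $\kappa$ poles.*
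2. *Every solution in $\mathcal S_\kappa$ equals $S_{N,G}$ for some such $N$ and some allowed $G$.*
3. *For each such $N$ there is an allowed constant $G$ with $\|G\|<1$. If $p=m$, there is also an allowed constant unitary $G$.*
4. *If $\kappa=\nu_-$, then $N$ can only be $\ker P$, and $G\mapsto S_{N,G}$ is injective.*

*In particular, for $\kappa=\nu_-+e$, the functions (8) with $N$ compatible of dimension $\nu_0-e$ and $G$ allowed are exactly the minimal solutions.*

Injectivity is not claimed for $\kappa>\nu_-$.

*Proof of 1.* Put $S=S_{N,G}$ and $Q=M_G\Delta_G^{-1}$. The function $Q$ is meromorphic on $\Pi_+$ and analytic on $\Lambda$. We have $\pi_\lambda Q(\lambda)=I$, and $Q(\lambda)\pi_\lambda$ is the identity on $\operatorname{ran}M_G(\lambda)$. Also

$$\mathcal R\subset\operatorname{ran}M_G(\lambda)\subset\mathcal R^\perp.$$

Since $\pi_\lambda Q(\lambda)=I$, we have $Q(\lambda)(0,u)=\hat\gamma(\lambda)u$ for a function $\gamma(\lambda):\mathbb C^m\to\mathcal X$ that is analytic wherever $Q$ is.

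Let $\hat\Phi_2$ be the restriction of $\hat\Phi$ to $\mathbb C^{n_2}$. Then $\pi_\lambda\hat\Phi_2=(-\Phi_2(\lambda-W),\,U)$. Applying $Q(\lambda)$ gives

$$\big(\hat\gamma(\lambda)U-\hat\Phi_2\big)(\lambda-W)^{-1}=Q(\lambda)\begin{bmatrix}\Phi_2\\0\end{bmatrix}.$$

The right side is analytic on $\Lambda$, so $\operatorname{Res}_\Lambda\hat\gamma(\lambda)U(\lambda-W)^{-1}=\hat\Phi_2$. The third component of this identity gives (I2). The first is the residue hypothesis of Lemma 2, which then gives (I1) and (I3).

Write $\hat\gamma=Rw_0+(T_1G+T_2)w$ with matrix functions $w_0,w$. Computing $\langle\hat\gamma(\lambda)u,\hat\gamma(\zeta)v\rangle$ in two ways gives

$$I-S(\zeta)^*S(\lambda)=(\lambda+\bar\zeta)\,\gamma(\zeta)^{[*]}\gamma(\lambda)+w(\zeta)^*\big(I-G(\zeta)^*G(\lambda)\big)w(\lambda).\tag{9}$$

Divide by $\lambda+\bar\zeta$. The first kernel on the right has at most $\kappa$ negative squares, and the second is positive. By continuity, $D$ has at most $\kappa$ negative squares on the whole domain of analyticity of $S$. By (F1), $S\in\mathcal S_{\kappa'}$ for some $\kappa'\le\kappa$.

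*Proof of 2.* Let $S\in\mathcal S_\kappa$ be a solution, with $\mathcal P_0,\mathcal L,\Phi,N$ as in Proposition 3. Then $N$ is compatible and satisfies (7).

Apply (F3) to $\operatorname{ran}\Phi\subset\mathcal P_0$, and adjoin a maximal negative definite subspace of the orthogonal complement. This gives an orthogonal decomposition $\mathcal P_0=\mathcal X\oplus\mathcal H$, where $\mathcal X\supset\operatorname{ran}\Phi$ has signature $(\nu_++k,\kappa)$ and $\mathcal H$ is positive definite. By Witt's theorem we may identify $(\mathcal X,\Phi)$ with the pair fixed for $N$.

For $\lambda\in\Omega$ let

$$\mathcal L_\lambda=\{f\in\mathcal L:\pi_\lambda f\in\mathcal X\times\mathbb C^m\}.$$

Each $f\in\mathcal L_\lambda$ has the form $f=f_0+(g,\lambda g,0)$ with $f_0\in\hat{\mathcal X}$ and $g\in\mathcal H$. Since $f\perp\mathcal R$, also $f_0\perp\mathcal R$. So there are unique vectors $v_f,u_f$ with $f_0\in T_1v_f+T_2u_f+\mathcal R$.

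For $f\in\mathcal L_\lambda$ and $f'\in\mathcal L_\zeta$, the identity $\langle f,f'\rangle=0$ reads

$$\frac{u_{f'}^*u_f-v_{f'}^*v_f}{\lambda+\bar\zeta}=[g,g'].$$

The right side is a positive kernel. By (F2) there is a Schur function $G$ with $G(\lambda)u_f=v_f$ for all $\lambda\in\Omega$ and $f\in\mathcal L_\lambda$. Thus $f_0\in\operatorname{ran}M_G(\lambda)$.

By Proposition 3(d), the vectors $\pi_\lambda f_0=\pi_\lambda f$ fill $\mathcal X\times\mathbb C^m$. So $\Delta_G(\lambda)$ is onto, hence invertible, for every $\lambda\in\Omega$. In particular $G$ is allowed.

Finally, take $f=\hat\gamma(\lambda)u$. Then $\pi_\lambda f_0=(0,u)$ and $\omega f_0=S(\lambda)u$. Hence $S=S_{N,G}$.

*Proof of 3.* Fix $\mu\in\Lambda$. Compatibility at $\mu$ says that $\pi_\mu$ is injective on $\mathcal R$. A direct computation gives

$$(\ker\pi_\mu)^\perp=\{(a,\mu^\circ a,(0,u)):a\in\mathcal X,\ u\in\mathbb C^m\}.$$

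Compatibility at $\mu^\circ$ says that this space meets $\mathcal R$ only in $0$. Taking orthogonal complements gives $\mathcal R^\perp+\ker\pi_\mu=\hat{\mathcal X}$. So $\pi_\mu$ maps $\mathcal R^\perp$ onto $\mathcal X\times\mathbb C^m$.

Consequently there is a $(p'+m')\times m'$ matrix $L=\operatorname{col}(L_1,L_2)$ such that $\pi_\mu[R\ \ TL]$ is invertible. After a small perturbation, $L_2$ is invertible too. Then the constant $G=L_1L_2^{-1}$ has $\det\Delta_G(\mu)\ne0$.

It follows that $\prod_{\mu\in\Lambda}\det\Delta_G(\mu)$ is a nonzero polynomial in the entries of a constant matrix $G$. It cannot vanish on the whole open unit ball, which gives the first claim.

If $p=m$, take a singular value decomposition $G=G_1\operatorname{diag}(t)G_2$ of a matrix at which this polynomial is nonzero. With $G_1,G_2$ fixed we obtain a nonzero polynomial in $t\in\mathbb C^{m'}$. It is nonzero at some $t$ with unimodular entries, and the corresponding $G$ is unitary.

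*Proof of 4.* By (7), $k=0$. So $\Phi$ is onto and $\Phi^{[*]}$ is injective. Take $\lambda\in\Pi_+\setminus\Lambda$ with $\Delta_G(\lambda)$ invertible. By (6),

$$(\lambda+A^*)\Phi^{[*]}\gamma(\lambda)=-C^*JE(\lambda),$$

so $S$ determines $\hat\gamma(\lambda)$. Since $\Phi(A-\lambda)$ is onto, $\pi_\lambda$ maps $\mathcal R+\operatorname{ran}\hat\gamma(\lambda)$ onto $\mathcal X\times\mathbb C^m$. By dimension, this subspace is all of $\operatorname{ran}M_G(\lambda)$, and that range determines $G(\lambda)$.

The final assertion of the theorem follows from parts 1–3, Lemma 1(c) and Proposition 3(c). ∎

## 5. Proofs of Theorems A and C

**Lemma 4.** *Suppose $N$ is compatible and $\rho(N)<q$. Then for every $\kappa\ge\nu_-+\nu_0-\dim N$ there are infinitely many rational solutions with exactly $\kappa$ poles.*

*Proof.* By Theorem B(3), choose an allowed constant $G$ with $\|G\|<1$. Then $S=S_{N,G}$ is a rational solution with $\kappa'\le\kappa$ poles.

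*Step 1: $S$ is neither isometric nor coisometric on $i\mathbb R$.* All functions in the proof of Theorem B(1) are now rational. So for all but finitely many $\lambda\in i\mathbb R$, (9) gives $I-S^*S=w^*(I-G^*G)w$.

If $u\in\ker(I-S(\lambda)^*S(\lambda))$, then $w(\lambda)u=0$. Hence $\hat\gamma(\lambda)u=\hat\Phi x$ for some $x$, and necessarily $x\in(\lambda-A)^{-1}N$. This space contains $\ker\hat\Phi=N_2$, so its image under $\hat\Phi$ has dimension $\rho(N)$. Since $\hat\gamma(\lambda)$ is injective, $S(\lambda)$ has at most $\rho(N)<q$ singular values equal to $1$.

We can therefore choose unit vectors $v,u$ such that

$$H=(I-SS^\#)\,vu^*\,(I-S^\#S)\not\equiv0.$$

*Step 2: $\|S+tH\|\le1$ on $i\mathbb R$ whenever $|t|\le\frac12$.* Fix a point of $i\mathbb R$ and unit vectors $x,y$. Put $s=\|Sx\|$ and $s'=\|S^*y\|$. Then $|y^*Sx|\le\frac12(s+s')$, and

$$|y^*Hx|\le\sqrt{1-s^2}\,\sqrt{1-s'^2}\le\tfrac12\big((1-s^2)+(1-s'^2)\big).$$

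Since $s+\frac12(1-s^2)\le1$, and likewise for $s'$, we get $|y^*(S+tH)x|\le1$.

*Step 3: adding poles.* Choose a scalar finite Blaschke product $\theta$ such that $\theta H$ is analytic on $\Pi_+$ and vanishes to order at least $n$ on $\Lambda$. Choose distinct points $\alpha_1,\dots,\alpha_{\kappa-\kappa'}\in\Pi_+$ at which $S$ is analytic and $\theta H\ne0$. Put

$$S_\varepsilon=S+\varepsilon\,\theta H\prod_j(\lambda-\alpha_j)^{-1}.$$

For small $\varepsilon\ne0$, Step 2 shows that $S_\varepsilon$ is contractive on $i\mathbb R$. It satisfies (I1)–(I3), because the added term vanishes to order $n$ on $\Lambda$. At the poles of $S$ in $\Pi_+$ it has the same principal parts as $S$. Its other poles in $\Pi_+$ are the $\alpha_j$, which are simple with residues of rank one. So $S_\varepsilon\in\mathcal S_\kappa$. ∎

**Lemma 5.** *At most one solution has fewer than $\nu_-+e+\ell$ poles.*

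*Proof.* Let $S$ be such a solution, and take $N$ from Proposition 3. Since $\rho_d\le\rho_1\le q$,

$$\sum_d\min(\rho_d,q-1)=\nu_0-e-\ell.\tag{10}$$

Proposition 3(c) gives $\dim N>\nu_0-e-\ell$. By Lemma 1(a), $\rho(N)\ge q$.

Let $\mu\in(\Omega\cup\Omega^\circ)\setminus\Sigma$ and put $F(\mu)=C(\mu-A)^{-1}$. By Proposition 3(b), $F(\mu)N\subset\operatorname{ran}E(\mu)$, and the kernel of $F(\mu)|_N$ is $(\mu-A)N_2$. So $\dim F(\mu)N=\rho(N)\ge q$.

On the other hand, $F(\mu)$ annihilates $(\mu-A)K_2\subset K_1$. By Lemma 1(d), $\dim F(\mu)K_1\le q$. Hence $F(\mu)K_1=F(\mu)N$ is a $q$-dimensional subspace of $\operatorname{ran}E(\mu)$.

In a half plane where $E$ has $q$ columns, this gives

$$\operatorname{ran}E(\mu)=C(\mu-A)^{-1}\ker P.$$

The left side is the graph of $S(\mu)$ or of $S^\#(\mu)$. The right side depends only on the data. So the data determine $S$. ∎

**Proof of Theorem A.** Lemma 1(c) gives $0\le e\le\nu_0$ and a compatible subspace of dimension $\nu_0-e$. By Theorem B(1) and B(3), some solution has at most $\nu_-+e$ poles. By Proposition 3(c), none has fewer. This proves part 1. Part 4 follows from Lemma 1(d).

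Apply Lemma 1(c) with $s=\min(\rho_1,q-1)$. By (10), we get a compatible $N$ with $\rho(N)<q$ and $\dim N=\nu_0-e-\ell$. Lemma 4 then gives infinitely many rational solutions in $\mathcal S_\kappa$ for each $\kappa\ge\kappa_{\min}+\ell$. This proves parts 2 and 3 when $\ell=0$.

If $\ell\ge1$, then Lemma 5 shows that the minimal solution is the only one with fewer than $\kappa_{\min}+\ell$ poles. Also $\rho_1=q$, so $e=0$ by Lemma 1(d). ∎

**Proof of Theorem C.** Let $S$ be rational and unitary on $i\mathbb R$, with minimal realization $S(\lambda)=\mathsf D+\mathsf C(\lambda-\mathsf A)^{-1}\mathsf B$. Since $S^\#=S^{-1}$,

$$\frac{I-S(\mu)^*S(\lambda)}{\lambda+\bar\mu}=S(\mu^\circ)^{-1}\,\mathsf C(\mu^\circ-\mathsf A)^{-1}(\lambda-\mathsf A)^{-1}\mathsf B.$$

By minimality, this kernel has rank $\deg S$ on every nonempty open set. On $\Omega^\circ$, off a finite set, $E=\operatorname{col}(S,I)\,S^{-1}$. So $D$ also has rank $\deg S$, and $\dim\mathcal P=\deg S$.

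The zeros of $S$ in $\Pi_+$ are the reflections of its poles in $\Pi_-$. If $S\in\mathcal S_\kappa$, their number is therefore $\deg S-\kappa$, the positive index of $\mathcal P$. When $S$ is a solution, both lower bounds now follow from Proposition 3(c).

Conversely, use Theorem B with $\kappa=\nu_-+e$, $\dim N=\nu_0-e$ and an allowed constant unitary $G$. By (9), the rational solution $S_{N,G}$ is unitary on $i\mathbb R$, and the kernel above has rank at most $\dim\mathcal X=\nu_++\nu_-+2e$. So both bounds are attained. ∎

## 6. Special cases and examples

**Invertible $P$.** Here $e=\ell=0$ and $N=0$. For $\kappa=\nu_-$, take $\mathcal X=\mathbb C^n$ with the form given by $P$, and put $\Phi=I$, $R=\hat\Phi$ and $Tc=(0,-P^{-1}C^*Jc,c)$. With

$$\Theta(\lambda)=I-C(\lambda-A)^{-1}P^{-1}C^*J,$$

a Schur complement gives $\det\Delta_G=\det(A-\lambda)\det(\Theta_{21}G+\Theta_{22})$. Formula (8) becomes

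$$S=(\Theta_{11}G+\Theta_{12})(\Theta_{21}G+\Theta_{22})^{-1}.$$

This is the parametrization of [BB, Theorem 5.1], with the nonvanishing condition imposed at the nodes, as in the proof given there.

**Positive semidefinite $P$.** Suppose $C_\mu x=0$ and $(\mu-A)x\in\ker P$. Then (1) gives $2|\operatorname{Re}\mu|\,x^*Px=-\|Cx\|^2$, so $x\in K_2$. Thus $\ker P$ is compatible and $\kappa_{\min}=0$. This recovers the criterion of [BB, Theorem 1.2].

**Scalar, row and column functions.** If $q=1$, either $\rho_1=0$, so that $e=\nu_0$ and $\ell=0$, or $\rho_1=1$, so that $e=0$ and $\ell=\nu_0$. For $p=m=1$ this recovers the result of [W] and [B].

**The gap is governed by $\ell$ rather than $\nu_0$.** Let $p=m$ and prescribe $S(w_j)=I_m$ at $r$ distinct points. Then $P=0$ and $\nu_0=mr$. A Vandermonde computation gives $\dim K_d=m(r-d+1)$ for $d\le r+1$. Since $\ker P$ is compatible, (4) gives $\rho_1=\dots=\rho_r=m$, and so $\ell=r$. The possible numbers of poles are $0,r,r+1,\dots$.

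**All intermediate values occur.** Let $p=m$. Let $b\ne c$ be positive, and let $a_1,\dots,a_m$ be positive numbers different from $b$ and $c$. With $\mathbf e_j$ the standard basis vectors, prescribe

$$S(b)=S(c)=I_m,\qquad S(a_j)\mathbf e_j=0\quad(1\le j\le m).$$

This data set is the direct sum, over $a=a_1,\dots,a_m$, of the scalar data sets

$$W=\operatorname{diag}(a,b,c),\quad U=(1,1,1),\quad V=(0,1,1),\quad P=\begin{bmatrix}\frac1{2a}&\frac1{a+b}&\frac1{a+c}\\[2pt]\frac1{a+b}&0&0\\[2pt]\frac1{a+c}&0&0\end{bmatrix}.$$

This $P$ has inertia $(1,1,1)$, and its kernel is spanned by $x=(0,\,a+b,\,-a-c)^T$. Since $Ux\ne0$, we have $K_2=0$.

For $\mu\in\{a,b,c\}$, the space $B_\mu$ is the hyperplane on which the corresponding coordinate vanishes. For other $\mu$, we have $x\in B_\mu$ exactly when

$$C_\mu(\mu-W)^{-1}x=\frac{(b-c)(\mu+a)}{(\mu-b)(\mu-c)}=0.$$

So $x\in B_\mu$ if and only if $\mu=\pm a$. For the direct sum, $\nu_+=\nu_-=\nu_0=m$, and Theorem A gives

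$$\kappa_{\min}=m+\max_a\#\{j:a_j=a\}.$$

Thus every value from $m+1$ to $2m$ occurs with the same inertia, and no formula in the inertia of $P$ alone can give $\kappa_{\min}$.

The example also shows that $\kappa_{\min}$ is not additive under direct sums. Each scalar summand needs two poles, so a diagonal solution needs $2m$. When the $a_j$ are distinct, the best solution has only $m+1$.
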